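\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\para}[1]{\medskip\noindent(#1)\ }

\title[The generation problem]{The Generation Problem for Lie Algebras of Vector Fields and Hamiltonian Lie Algebras}
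\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which decides whether finitely many vector fields on a smooth affine variety generate the Lie algebra of all vector fields. We do the same for the Poisson Lie algebra of a smooth affine symplectic variety, and in particular for polynomial Hamiltonians in any number of variables. The main point is that every obstruction to generation can be seen either in finite jets at two points or along a single divisor at infinity.\\\\
{\bf 2020 MSC:} Primary: 17B66; Secondary: 17B63, 03D40, 13A18, 13N15.\\
{\bf KEY WORDS:} vector fields, Hamiltonian Lie algebras, generation problem, decidability, divisorial valuations, monotone derivations.
\end{abstract}

\maketitle

\section{Introduction}
The generation problem for a Lie algebra asks for an algorithm which decides whether a given finite set generates it. In this paper we solve this problem for the Lie algebra of vector fields on a smooth affine variety and for the Poisson Lie algebra of a smooth affine symplectic variety. Generating sets of these algebras have received much attention. Small explicit generating sets on affine space are found in \cite{A,AA,BP}, and finite generation of the vector fields on any smooth affine variety is proved in \cite{Bo}. Subalgebras in the case of curves are studied in \cite{BI}. For polynomial Hamiltonians, generation is the classical counterpart of the universality considered by Lloyd and Braunstein \cite{LB}. The algorithmic results closest to ours concern a different question, namely whether the generated subalgebra is finite-dimensional; see \cite{Pl} for planar vector fields and \cite{BXZ} for a class of bosonic Hamiltonians. As far as we know, the generation problem was open already for the affine plane.

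The difficulty is to recognize, after finitely many steps, that a set does \emph{not} generate. We show that there are only two possible reasons, apart from a finite-dimensional cohomology group in the Poisson case. Either the generated subalgebra misses some jets at a pair of points, or all the generators are regular along a divisor at infinity on some birational model. Each reason has a finite certificate. A general valuation at infinity would not give such a certificate, since it need not have a finite description. Much of our work goes into replacing it by a divisor.

Several ideas come from earlier work. Finding a module over the functions inside a Lie subalgebra and then using transitivity is the strategy of Kaliman and Kutzschebauch \cite{KK}. Recovering functions from alternating polynomials in adjoint operators is due to Razmyslov \cite{R}. The tensors vanishing along the diagonal which we use in the Poisson case are relatives of the differentiators of Billig and Futorny \cite{BF}.

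The contents of the sections are as follows. In Section \ref{S2}, we fix notation and state the two conditions (G1) and (G2) which exclude the two obstructions. In Section \ref{S3}, we show that a finitely generated Lie algebra satisfying both preserves no algebra of functions except the constants and the whole coordinate ring.

In Section \ref{S4}, we prove that (G1) and (G2) characterize the generating sets of vector fields (Theorem \ref{TW}). In Section \ref{S5}, we prove the corresponding result for Hamiltonians (Theorem \ref{TH}), which needs a different construction of functions. The algorithms are given in Section \ref{S6} (Theorem \ref{TD}).

In the Appendix, we prove the result on valuations on which Section \ref{S3} rests (Theorem \ref{TV}). If finitely many derivations span all derivations of a function field and are monotone for a non-trivial real valuation, then they are monotone for a divisorial valuation.

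\section{Vector fields and Hamiltonian Lie algebras}\label{S2}
This section contains the definitions and two elementary lemmas.

\para{2.1} Let $k$ be an algebraically closed field of characteristic zero and $X$ a smooth irreducible affine variety over $k$ of dimension $n\geq1$. Put $A=k[X]$, $K=k(X)$, $T=\Der_kA$ and $\Omega=\Omega_{A/k}$. A point $x\in X$ is a closed point, and $\mm_x$ is its ideal. The ideal of the diagonal in $A\otimes A$ is denoted by $I$.

\para{2.2} We study a Lie algebra $\LL$ with a homomorphism $\LL\to T$, $s\mapsto\xi_s$, in two cases.
\begin{itemize}
\item[(W)] $\LL=T$ and $\xi_s=s$.
\item[(H)] $X$ carries an algebraic symplectic form $\omega$, $\LL=A$ with the Poisson bracket, and $\xi_f=\{f,\cdot\}$.
\end{itemize}
In both cases $[s,as']=\xi_s(a)s'+a[s,s']$ for $a\in A$. In case (H) we write $\{A,A\}$ for the span of all brackets.

\para{2.3} A \emph{semivaluation} on a commutative $\mathbb Q$-algebra $B$ is a map $v:B\to\mathbb R\cup\{\infty\}$ with $v(fg)=v(f)+v(g)$, $v(f+g)\geq\min(v(f),v(g))$, $v(0)=\infty$ and $v(\mathbb Q^\times)=0$. A derivation $\xi$ is \emph{monotone} for $v$ if $v(\xi f)\geq v(f)$ for all $f$. If $v$ is finite on $B\setminus\{0\}$, then it extends to a valuation of $\Frac B$. Monotone derivations remain monotone there, since $f\mapsto\xi f/f$ turns products into sums.

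Valuations of $K$ are assumed trivial on $k$. Such a valuation $v$, with ring $\OO_v$, is \emph{divisorial} if it is discrete and its residue field has transcendence degree $n-1$. Equivalently, $\OO_v$ is the local ring of a prime divisor on a smooth variety birational to $X$. We say that $v$ is \emph{at infinity} if $A\not\subseteq\OO_v$.

\para{2.4} We consider the following conditions on a Lie subalgebra $L\subseteq\LL$.
\begin{itemize}
\item[(G1)] For all points $x\neq y$ and all $l\geq1$, the map $L\to\LL/\mm_x^l\LL\oplus\LL/\mm_y^l\LL$ is surjective.
\item[(G2)] There is no divisorial valuation $v$ at infinity with $\xi_s(\OO_v)\subseteq\OO_v$ for all $s\in L$.
\end{itemize}
In (G2) it is enough to let $s$ run over generators of $L$. The subalgebra $\Der k[t]\subset\Der k[t^{\pm1}]$ shows that (G1) does not imply (G2).

\begin{lemma}\label{Ltrans}
Let $\Xi$ be a set of vector fields on a smooth irreducible affine variety over an algebraically closed field of characteristic zero. A non-zero $\Xi$-stable ideal does not vanish at any point where $\Xi$ spans the tangent space.
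\end{lemma}

\begin{proof}
Take an element of the ideal with the least order of vanishing at the point. If this order were positive, some element of $\Xi$ would lower it.
\end{proof}

\begin{lemma}\label{Lshuffle}
Let $v$ be a semivaluation on $B$, let $\Xi$ be a finite set of derivations of $B$, and let $\epsilon\in\mathbb R$. Let $u$ run over the words in $\Xi$, including the empty word, and let $|u|$ be the length. Suppose that for each $f$ we have $v(uf)+\epsilon|u|\to\infty$ as $|u|\to\infty$. Then
\[
v_\epsilon(f)=\min_u\big(v(uf)+\epsilon|u|\big)
\]
is a semivaluation, and $v_\epsilon(\xi f)\geq v_\epsilon(f)-\epsilon$ for $\xi\in\Xi$.
\end{lemma}

\begin{proof}
By the Leibniz rule, everything is clear except $v_\epsilon(fg)\leq v_\epsilon(f)+v_\epsilon(g)$ when the right side is finite. Order words by length and then lexicographically. Let $u$ and $u'$ be the largest words attaining the minimum for $f$ and $g$, and let $u''$ be their largest shuffle. We have $u''(fg)=\sum_J(u''_Jf)(u''_{J^c}g)$, where $J$ runs over the sets of positions in $u''$.

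A term has the least possible value $v(uf)+v(u'g)$ only if both subwords attain the respective minima. In that case they have the same lengths as $u$ and $u'$. They are in fact equal to $u$ and $u'$, since otherwise writing $u$ and $u'$ in the positions $J$ and $J^c$ would give a larger shuffle. So the terms of least value add up to a positive integer multiple of $(uf)(u'g)$.
\end{proof}

\section{Stable algebras of functions}\label{S3}
In this section, we attach a divisor at infinity to a proper subalgebra of $A$ which is stable under enough vector fields. The subalgebra need not be Noetherian.

\begin{prop}\label{Pstable}
Let $\Xi\subset T$ be a finite set which spans every tangent space. Let $B\subsetneq A$ be a $\Xi$-stable $k$-subalgebra with $\Frac B=K$. Then there is a divisorial valuation at infinity whose ring is $\Xi$-stable.
\end{prop}

\begin{proof}
\textbf{Claim 1.} We may assume that $B$ is integrally closed.

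Let $B^*$ be the set of $z\in K$ for which there is $0\neq c\in B$ with $cz^i\in B$ for all $i\geq0$. This ring, the complete integral closure of $B$, is integrally closed. It lies in $A$ because $A$ is Noetherian and normal. It is stable by Seidenberg's argument \cite{Se}, which runs as follows. For $\xi\in\Xi$ consider the homomorphism $e^{t\xi}:K\to K[[t]]$. The series $c\,e^{t\xi}(c)\,(e^{t\xi}z-z)^i$ lies in $B[[t]]$, and its coefficient of $t^i$ is $c^2(\xi z)^i$. Hence $\xi z\in B^*$.

Suppose that $B^*=A$. As $A$ is finitely generated, $\{c\in B\mid cA\subseteq B\}$ is then a non-zero stable ideal of $A$. Lemma \ref{Ltrans} gives $B=A$, which is false. So we may replace $B$ by $B^*$.

\medskip
Let $\mathfrak J$ be the ideal of $B$ generated by the determinants $\det(\eta_ib_j)_{1\leq i,j\leq n}$, where $b_j\in B$ and the $\eta_i$ lie in the Lie algebra generated by $\Xi$. It is non-zero. It is stable because $\xi(\eta b)=[\xi,\eta]b+\eta(\xi b)$. Thus $\mathfrak JA=A$ by Lemma \ref{Ltrans}.

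\medskip\noindent
\textbf{Claim 2.} There is a prime ideal $\qq$ of $B$ with $\qq A=A$.

Since $\mathfrak JA=A$, the differentials of finitely many elements of $B$ generate $\Omega$. By Claim 1 they lie in a finitely generated normal subalgebra $B_0\subseteq B$ with fraction field $K$. The morphism $X\to\Spec B_0$ is birational and quasi-finite, so it is an open immersion by Zariski's main theorem. Let $\mathfrak a\subseteq B_0$ be the ideal of the complement of $X$. Then $\mathfrak aA=A$, and each $a\in A$ satisfies $\mathfrak a^ia\subseteq B_0$ for some $i$. So $\mathfrak aB=B$ would give $A=B$. Take any prime $\qq\supseteq\mathfrak aB$.

\medskip\noindent
\textbf{Case 1.} $\mathfrak J\not\subseteq\qq$.

Choose $\eta_i,b_j$ with $\det(\eta_ib_j)\notin\qq$. Then $b_1,\dots,b_n$ is a transcendence basis of $K$, and by Cramer's rule the derivations $\partial_j=\partial/\partial b_j$ preserve $B_\qq$. Let $\kappa$ be the residue field of $B_\qq$. Taylor expansion gives a homomorphism
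\[
\Theta:B_\qq\to\kappa[[t_1,\dots,t_n]],\qquad f\mapsto\sum_\alpha\overline{\partial^\alpha f}\;t^\alpha/\alpha!,
\]
with $\Theta(b_j)=\overline{b_j}+t_j$. Its restriction to $P=k[b_1,\dots,b_n]$ is injective and flat. As $K$ is algebraic over $P$, the map $\Theta$ is injective and extends to $K$.

The set $\Theta(\qq)$ lies in the maximal ideal and $\qq A=A$, so $\Theta(A)\not\subseteq\kappa[[t]]$. Since $\kappa[[t]]$ is factorial, it has a prime element $\pi$ such that $v=\operatorname{ord}_\pi\circ\,\Theta$ takes a negative value on $A$. The ring $\OO_v$ contains $B$ and is stable under the $\partial_j$. Hence it is stable under each $\xi=\sum_j(\xi b_j)\partial_j$ in $\Xi$. The centre of $v$ on $P$ is non-zero because $v$ is non-trivial, and it has height at most one by flatness. Thus $v$ is divisorial.

\medskip\noindent
\textbf{Case 2.} $\mathfrak J\subseteq\qq$.

The largest stable ideal contained in $\qq$ is non-zero. It is prime, by Lemma \ref{Lshuffle} with $\epsilon=1$ and the semivaluation which is $\infty$ on $\qq$ and $0$ elsewhere. Since $\dim B\leq n$, we can choose $\pp$ minimal among the non-zero stable primes of $B$.

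Let $\OO$ be a valuation ring of $K$ dominating $B_\pp$. Its primes form a finite chain. Let $\mathfrak P_2$ be the smallest one containing $\pp$ and $\mathfrak P_1$ the next smaller one. The rank one valuation ring $\OO_{\mathfrak P_2}/\mathfrak P_1\OO_{\mathfrak P_2}$ gives a semivaluation $v:B\to[0,\infty]$ which is positive on $\pp$, zero outside $\pp$, and finite at some $b\in\pp$.

Form $v_\epsilon$ for $\epsilon>0$ as in Lemma \ref{Lshuffle}. Since $v(ub)>0$ for every word $u$, we have $0<v_\epsilon(b)<\infty$ and $v_\epsilon(b)/\epsilon\to\infty$ as $\epsilon\to0$. Let $w$ be a limit point of $v_\epsilon/v_\epsilon(b)$, as $\epsilon\to0$, in the compact space $[0,\infty]^B$. It is a semivaluation with $w(b)=1$, it vanishes outside $\pp$, and all $\xi\in\Xi$ are monotone for it. Thus $w^{-1}(\infty)$ is a stable prime properly contained in $\pp$, and so it is zero.

Hence $w$ is a non-trivial real valuation of $K$. By Theorem \ref{TV} of the Appendix, the elements of $\Xi$ are monotone for a divisorial valuation $v'$. In particular $\OO_{v'}$ is stable. If $A\subseteq\OO_{v'}$, the centre of $v'$ on $A$ would be a non-zero proper stable ideal, contrary to Lemma \ref{Ltrans}. So $v'$ is at infinity.
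\end{proof}

\begin{cor}\label{Cstable}
Let $L\subseteq\LL$ be a finitely generated Lie subalgebra satisfying {\rm(G1)} and {\rm(G2)}. Then $k$ and $A$ are the only $L$-stable unital subalgebras of $A$.
\end{cor}

\begin{proof}
Let $B\neq k$ be stable. The elements $b\otimes1-1\otimes b$, $b\in B$, generate a non-zero ideal of $A\otimes A$ which is stable under the diagonal action of $L$. By (G1) and Lemma \ref{Ltrans}, its zero set is the diagonal. So finitely many elements of $B$ define an injective morphism on $X$. In characteristic zero this gives $\Frac B=K$. Choose a finite generating set of $L$ whose vector fields span every tangent space. Proposition \ref{Pstable} and (G2) give $B=A$.
\end{proof}

To apply the corollary we need one non-constant function. It will come from the next lemma.

\begin{lemma}\label{Lcentral}
Let $M\neq0$ be a finitely generated projective $A$-module and let $\EE_0\subseteq\End_AM$ be a $k$-subspace closed under products. Suppose that $\EE_0$ vanishes at a point $y$, and that its values at a point $x$ give all endomorphisms of the fibre. Then $\EE_0$ contains the multiplication by a non-constant function.
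\end{lemma}

\begin{proof}
Let $r$ be the rank of $M$. By \cite{F} there is a non-commutative polynomial without constant term whose values on $r\times r$ matrices are scalar and not all zero. Evaluated on suitable elements of $\EE_0$, it gives a function which is zero at $y$ and non-zero at $x$.
\end{proof}

\section{The case of all vector fields}\label{S4}
In this section, we treat case (W).

\para{4.1} For a Lie subalgebra $L\subseteq T$, consider the unital associative algebra of operators on $T$ generated by $\ad L$. Let $\EE(L)$ be the subalgebra of its $A$-linear elements, and put $B(L)=\EE(L)\cap A$. Both are stable under commutators with $\ad L$, and both preserve $L$. Note that $[\ad s,b]=s(b)$ for $b\in A$.

\para{4.2} We use the following theorem of Razmyslov \cite{R} (see also \cite{KR}). Let $\mathfrak s$ be a simple Lie algebra of finite dimension $N$ over $k$. Then for some $q\geq1$ there is a multilinear associative polynomial $P$ in $q$ sets of $N$ variables, alternating in each set, such that $P(\ad e_1,\dots,\ad e_{qN})$ is the identity of $\mathfrak s$ for suitable $e_i\in\mathfrak s$. We fix $P$ and the $e_i$ for $\mathfrak s=\mathfrak{sl}_{n+1}$, so that $N=n+n^2+n$.

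\begin{lemma}\label{LR}
Suppose that $L$ satisfies {\rm(G1)}. For points $x\neq y$ there is $\phi\in\EE(L)$ with $\phi(x)=1$ and $\phi(y)=0$.
\end{lemma}

\begin{proof}
We first show that $\phi=P(\ad s_1,\dots,\ad s_{qN})$ is $A$-linear for all $s_i\in T$. Fix a point $z$. Put $T_{(i)}=\mm_z^{i+1}T$ for $i\geq0$ and $T_{(i)}=T$ for $i<0$. Then $[T_{(i)},T_{(j)}]\subseteq T_{(i+j)}$, and $T_{(0)}$, $T_{(1)}$ have codimensions $n$, $n+n^2$. A $k$-linear change of determinant one within an alternating set does not change $\phi$. So we may assume that each set consists of $n$ elements of $T_{(-1)}$, $n^2$ elements of $T_{(0)}$ and $n$ elements of $T_{(1)}$. The indices add up to zero, so $\phi(\mm_zT)\subseteq\mm_zT$. Hence $\phi(a\theta)-a\phi(\theta)$ vanishes at every $z$, for all $a\in A$ and $\theta\in T$.

In local coordinates $t_i$ at $x$, realize $\mathfrak{sl}_{n+1}$ as the span of $\partial_i$, $t_i\partial_j$ and $t_i\sum_jt_j\partial_j$. By (G1), choose $s_i\in L$ agreeing with $e_i$ to high order at $x$ and vanishing to high order at $y$. The value of $\phi$ at a point depends only on finite jets of the $s_i$, and $\mathfrak{sl}_{n+1}$ spans the tangent space at $x$. Thus $\phi(x)=1$ and $\phi(y)=0$.
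\end{proof}

\begin{thm}\label{TW}
For a finitely generated Lie subalgebra $L\subseteq T$, the following are equivalent.
\begin{enumerate}
\item $L=T$.
\item $L$ satisfies {\rm(G1)} and {\rm(G2)}.
\item $B(L)=A$, and $L$ spans every tangent space.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Condition (G1) is the Chinese remainder theorem. Let $v$ be a divisorial valuation with $v(a)<0$ for some $a\in A$. Choose $g\in\OO_v$ and $\xi\in T$ with $\xi g\neq0$. Then $a^i\xi(g)\notin\OO_v$ for large $i$. This proves (G2).

Assume (2). By Corollary \ref{Cstable}, to get (3) it suffices to show that $B(L)\neq k$. If $\EE(L)=B(L)$, this is Lemma \ref{LR}. Otherwise choose $x$ such that the algebra of values of $\EE(L)$ at $x$ contains a non-scalar matrix. By (G1), the elements of $L$ vanishing at $x$ have arbitrary linear parts. So this algebra of values is a Lie ideal of $\mathfrak{gl}_n$. It contains $1$ and a non-scalar matrix, so it is $\mathfrak{gl}_n$. Now apply Lemma \ref{Lcentral} to $\phi\,\EE(L)$, with $\phi$ as in Lemma \ref{LR}.

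Assume (3). Then $L$ is an $A$-submodule of $T$ which maps onto every fibre, so $L=T$.
\end{proof}

\section{The Hamiltonian case}\label{S5}
In this section, we treat case (H). Here the adjoint operators kill $1$, so no polynomial in them is the multiplication by a non-constant function. We let functions act on the symbols of second order operators instead.

\para{5.1} Let $\dv$ be the divergence for the volume form $\omega^{n/2}$. The fields $g\xi_f$ span $T$, and $\dv(g\xi_f)=\{f,g\}$. Hence $\dv T=\{A,A\}$. We regard $\rho\in\Sym^2_AT$ as a symmetric map $\Omega\to T$ and put $\Delta_\rho(h)=\dv(\rho(dh))$. In formal Darboux coordinates $t_1,\dots,t_n$ at a point, with constant Poisson tensor $\pi^{ab}$, we have
\[
\xi_f=\sum\pi^{ab}(\partial_af)\,\partial_b=\sum\pi^{ab}\,\partial_b\circ(\partial_af),\qquad
\Delta_\rho=\sum\partial_b\circ\rho^{bd}\circ\partial_d .
\]
For a Lie subalgebra $L\subseteq A$, put
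\[
G(L)=\{\rho\in\Sym^2_AT\mid\Delta_\rho(L)\subseteq L\}.
\]
This vector space contains $\xi_f\otimes\xi_f$ for $f\in L$, because $\Delta_{\xi_f\otimes\xi_f}=\xi_f\circ\xi_f$.

\begin{lemma}\label{Ltau}
If $L$ satisfies {\rm(G1)}, then $(L\otimes L)\cap I^5\neq0$.
\end{lemma}

\begin{proof}
Fix a point $x$ and let $V_i=\mm_x^i/\mm_x^{i+1}$. For the induced bracket we have $\{V_3,V_i\}=V_{i+1}$ for $i\geq1$, since the left side is a non-zero $\mathfrak{sp}_n$-submodule of an irreducible module. By (G1), there are finitely many elements of $L\cap\mm_x^3$ whose classes span $V_3$. Let $U_N\subseteq L$ be the span of their brackets of length at most $N$. Then $\dim U_N\geq\sum_{i=3}^{N+2}\dim V_i\geq cN^n$ for some $c>0$.

The elements of $U_N$ have degree $O(N)$ in fixed generators of $A$. The finitely generated algebra $(A\otimes A)/I^5$ has Krull dimension $n$. So the image of $U_N\otimes U_N$ in it has dimension $O(N^n)$, which is less than $(\dim U_N)^2$ for large $N$.
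\end{proof}

\para{5.2} For $\tau\in I^j$, let $\overline\tau$ be its class in $I^j/I^{j+1}=\Sym^j_A\Omega$. On each tangent space it is a form of degree $j$ in the variables $r_a=1\otimes t_a-t_a\otimes1$. A tensor $\sigma\in\Sym^l_AT$ acts on such forms as a differential operator $\partial_\sigma$ of order $l$ in the $r_a$.

\begin{lemma}\label{Lsandwich}
Let $\tau=\sum_if_i\otimes g_i\in I^j$ with $j\geq2$. Let $D$ be a differential operator on $X$ of order at most $j-2$, with symbol $\sigma\in\Sym^{j-2}_AT$. Then $\sum_i\xi_{f_i}\circ D\circ\xi_{g_i}=\Delta_\rho$, where
\[
\rho^{bd}=-\sum_{a,c}\pi^{ab}\pi^{cd}\,\frac{\partial^2(\partial_\sigma\overline\tau)}{\partial r_a\,\partial r_c}.
\]
\end{lemma}

\begin{proof}
The formula is a contraction of global tensors, so it defines $\rho\in\Sym^2_AT$. We may check the identity in formal Darboux coordinates. By (5.1), the left side is
\[
\sum_{a,b,c,d}\pi^{ab}\pi^{cd}\;\partial_b\circ\Big(\sum_i(\partial_af_i)\circ D\circ(\partial_cg_i)\Big)\circ\partial_d .
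\]
The tensor $\sum_i\partial_af_i\otimes\partial_cg_i$ vanishes to order $j-2$ along the diagonal, and its class is $-\partial^2\overline\tau/\partial r_a\partial r_c$. Under two-sided multiplication, $1\otimes h-h\otimes1$ sends $D$ to $[D,h]$. Hence a tensor vanishing to order $j-2$ sends $D$ to the function obtained by applying $\partial_\sigma$ to its class. The lemma follows.
\end{proof}

\para{5.3} For $Q\in\Sym^4_A\Omega$, define an $A$-linear endomorphism $\phi_Q$ of $\Sym^2_AT$ by
\[
\phi_Q(\rho)^{bd}=-\sum_{a,c}\pi^{ab}\pi^{cd}\,\frac{\partial^2(\partial_\rho Q)}{\partial r_a\,\partial r_c}.
\]
Let $\mathcal Q(L)$ be the $k$-span of the forms
\[
Q=(\partial_{\xi_h})^{j-4}\,\overline\tau,\qquad j\geq5,\quad\tau\in(L\otimes L)\cap I^j,\quad h\in L.
\]
By polarization it contains all $\partial_{\xi_{h_1}}\cdots\partial_{\xi_{h_{j-4}}}\overline\tau$ with $h_i\in L$. So it is stable under the Lie derivatives along $\xi_f$, $f\in L$. Let $\EE(L)$ be the unital algebra generated by the $\phi_Q$, $Q\in\mathcal Q(L)$, and put $B(L)=\EE(L)\cap A$. Hamiltonian fields preserve $\pi$, so $\EE(L)$ and $B(L)$ are $L$-stable.

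\begin{lemma}\label{LE}
The algebra $\EE(L)$ preserves $G(L)$. If $L$ satisfies {\rm(G1)}, then $B(L)\neq k$.
\end{lemma}

\begin{proof}
Let $\rho\in G(L)$ and let $Q,j,\tau,h$ be as in (5.3). The operator $D=\Delta_\rho\circ\xi_h^{\,j-4}$ preserves $L$. Write $\tau=\sum f_i\otimes g_i$ with $f_i,g_i\in L$. Then $\sum\xi_{f_i}\circ D\circ\xi_{g_i}$ also preserves $L$. By Lemma \ref{Lsandwich} this operator is $\Delta_{\phi_Q(\rho)}$. The first assertion follows.

Assume (G1). By Lemma \ref{Ltau} and Krull's intersection theorem, there are $j\geq5$ and $\tau\in(L\otimes L)\cap I^j$ with $\overline\tau\neq0$. Choose a point $x$ with $\overline\tau(x)\neq0$ and a point $y\neq x$. Choose $h\in L$ such that $\xi_h(y)=0$ and the form $\overline\tau(x)$ is non-zero on the vector $\xi_h(x)$. The corresponding $Q$ is zero at $y$ and non-zero at $x$.

Let $\mathcal Q_y$ be the space of elements of $\mathcal Q(L)$ vanishing at $y$. It is stable under the $\xi_f$, $f\in L$, which vanish at $x$ and $y$. By (G1), their linear parts at $x$ fill $\mathfrak{sp}_n$. Quartic forms are an irreducible $\mathfrak{sp}_n$-module, so every quartic form is the value at $x$ of an element of $\mathcal Q_y$.

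If $Q(x)=\ell^4$ for a covector $\ell$, then $\phi_Q(x)$ is a non-zero multiple of $\rho\mapsto\rho(\ell,\ell)\,\ell^\sharp\otimes\ell^\sharp$, where $\ell^\sharp=\pi(\ell,\cdot)$. If $\pi(\ell,\ell')\neq0$, the product of the operators for $\ell$ and $\ell'$ is a non-zero multiple of $\rho\mapsto\rho(\ell',\ell')\,\ell^\sharp\otimes\ell^\sharp$. Such pairs $(\ell,\ell')$ are Zariski dense, so these products span all endomorphisms of the fibre. Apply Lemma \ref{Lcentral} to the span of the non-empty products of the $\phi_Q$, $Q\in\mathcal Q_y$.
\end{proof}

\begin{thm}\label{TH}
For a finitely generated Lie subalgebra $L\subseteq A$, the following are equivalent.
\begin{enumerate}
\item $L\supseteq\{A,A\}$.
\item $L$ satisfies {\rm(G1)} and {\rm(G2)}.
\item $B(L)=A$, and the fields $\xi_f$, $f\in L$, span every tangent space.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Every formal function is the divergence of a formal vector field, and $T$ has arbitrary jets at two points. As $L\supseteq\dv T$, we get (G1).

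Suppose that $v$ violates (G2). Choose local coordinates $y_1,\dots,y_n\in\OO_v$ on a smooth model, with the divisor given by $y_1=0$. Write $\partial/\partial y_1=\sum c_i\xi_{y_i}$ with $c_i\in K$. For $f\in L$, the function $\partial f/\partial y_1=-\sum c_i\xi_f(y_i)$ has value at least $\min v(c_i)$. Since $v(\partial f/\partial y_1)=v(f)-1$ when $v(f)<0$, it follows that $v$ is bounded below on $L$. Now take $a,g\in A$ with $v(a)<0$ and $\{a,g\}\neq0$. The elements $\{a^i,g\}=ia^{i-1}\{a,g\}$ of $L$ give a contradiction. This proves (2).

Next, (2) implies (3) by Lemma \ref{LE} and Corollary \ref{Cstable}.

Assume (3). By Lemma \ref{LE}, $G(L)$ is an $A$-submodule of $\Sym^2_AT$. Its elements $\xi_f\otimes\xi_f$ span every fibre, so $G(L)=\Sym^2_AT$. The span of the fields $\rho(dh)$, with $\rho\in\Sym^2_AT$ and $h\in L$, is an $A$-submodule of $T$. It maps onto every fibre, since at each point some $dh$ is non-zero. So it equals $T$. The divergences $\Delta_\rho(h)$ of these fields lie in $L$, and hence $L\supseteq\dv T=\{A,A\}$.
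\end{proof}

\section{Decidability of the generation problem}\label{S6}
In this section, $k=\overline{\mathbb Q}$. The input consists of equations for $X$, the form $\omega$ in case (H), and a finite set $S\subset\LL$. Let $L$ be the Lie algebra generated by $S$, and $L_r$ the span of the brackets of length at most $r$. We freely use Gr\"obner basis algorithms for finitely generated commutative algebras and their modules. A property is \emph{semidecidable} if some algorithm halts exactly on the inputs which have it.

\begin{lemma}\label{Lneg}
The failure of {\rm(G1)} and the failure of {\rm(G2)} are semidecidable.
\end{lemma}

\begin{proof}
Fix $l$ and put $J=(A\otimes\LL)/I^l(A\otimes\LL)$. This is a finitely generated module over the first factor $A$, and its fibre at $x$ is $\LL/\mm_x^l\LL$. Consider the $A\otimes A$-module $M=(J\otimes A)\oplus(A\otimes J)$ and the map
\[
\iota:\LL\to M,\qquad\iota(s)=\big((1\otimes s)\otimes1,\ 1\otimes(1\otimes s)\big).
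\]
The Lie algebra $\LL$ acts on $M$ through all the tensor factors. This action satisfies the Leibniz rule, and $\iota$ is equivariant. Let $M_r$ be the submodule generated by $\iota(L_r)$. We can compute an $r\geq1$ with $M_r=M_{r+1}$. Then $M_r$ is stable under $S$, so it contains $\iota(L)$. Therefore $L$ and $L_r$ have the same image in $\LL/\mm_x^l\LL\oplus\LL/\mm_y^l\LL$ for all $x,y$. So for each triple $(x,y,l)$ we can test surjectivity by linear algebra, and we enumerate the triples.

For (G2), enumerate the smooth irreducible affine varieties $Y$ together with a birational map to $X$ and a prime element $g\in k[Y]$. The rings $\OO=k[Y]_{(g)}$ are exactly the divisorial valuation rings of $K$. For each of them, test whether some generator of $A$ lies outside $\OO$, and whether each $\xi_s$, $s\in S$, maps the generators of $k[Y]$ into $\OO$.
\end{proof}

\begin{lemma}\label{Lpos}
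Condition {\rm(3)} of Theorem \ref{TW} and condition {\rm(3)} of Theorem \ref{TH} are semidecidable.
\end{lemma}

\begin{proof}
The spanning condition holds if and only if the fields $\xi_s$, $s\in L_r$, generate the module $T$ for some $r$. It remains to enumerate $B(L)$ and wait for the generators of $A$ to appear.

In case (W), enumerate the pairs consisting of a polynomial in the operators $\ad s$, $s\in S$, and an element of $A$. Their difference is a differential operator on $T$ whose order has a known bound $d$. It is zero if and only if it kills the products of module generators of $T$ with monomials of degree at most $d$ in the generators of $A$. This can be tested.

In case (H), membership in $I^j$ is decidable. So $\mathcal Q(L)$ and $\EE(L)$ can be enumerated. We test their elements for equality with elements of $A$.
\end{proof}

We can now state the main theorem of the paper.

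\begin{thm}\label{TD}
There are algorithms which decide the following, for an arbitrary smooth irreducible affine variety $X$ over $\overline{\mathbb Q}$ given as part of the input.
\begin{enumerate}
\item Whether a finite set of vector fields generates the Lie algebra $T$.
\item For symplectic $X$, whether the Lie algebra generated by a finite subset of $A$ contains $\{A,A\}$.
\item For symplectic $X$, whether a finite subset of $A$ generates $A$ as a Lie algebra.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), run the searches of Lemmas \ref{Lneg} and \ref{Lpos} in parallel. By Theorems \ref{TW} and \ref{TH}, one of them halts, and it gives the correct answer.

For (3), we may assume by (2) that $L\supseteq\{A,A\}$. Then $L=\operatorname{span}S+\{A,A\}$. Multiplication by $\omega^{n/2}$ identifies $A/\{A,A\}=A/\dv T$ with the de Rham cohomology group $H^n(X)$. By \cite{G}, its dimension is the Betti number $b_n$ of $X(\mathbb C)$, which is computable by semi-algebraic triangulation \cite{BaPR}. By \cite{Sc}, $H^n(X)$ is spanned by forms whose degrees have a computable bound. So we can compute a finite set $S_0$ which spans $A/\{A,A\}$.

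Now enumerate the linear relations among $S\cup S_0$ modulo $\{A,A\}$. If $L=A$, we eventually express $S_0$ through $S$. If $L\neq A$, we eventually find that the classes of $S$ span a space of dimension less than $b_n$.
\end{proof}

\begin{rmk}
The theorem applies to $\Der k[t_1,\dots,t_n]$, to $\Der k[t_1^{\pm1},\dots,t_n^{\pm1}]$ and to the Poisson algebra $k[p_1,q_1,\dots,p_m,q_m]$. Part (2) also applies to the simple Hamiltonian Lie algebra of a symplectic torus, which is $\{A,A\}$. Generation is unchanged by extension of scalars, so the same algorithms answer the question over $\mathbb C$ for input with algebraic coefficients.
\end{rmk}

\begin{rmk}
Our proof gives no bound on the running time. It also does not treat the Weyl algebra, which is the setting of \cite{LB}.
\end{rmk}

\section{Appendix}\label{S7}
Here we prove the theorem used in Proposition \ref{Pstable}. From the earlier sections we need only Lemmas \ref{Ltrans} and \ref{Lshuffle}.

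\begin{thm}\label{TV}
Let $\xi_1,\dots,\xi_m$ span $\Der_kK$ over $K$. If they are monotone for a non-trivial real valuation of $K$, then they are monotone for a divisorial valuation of $K$.
\end{thm}

The proof comes at the end of the section. Its main step is Proposition \ref{Pgrow}, which enlarges a non-Abhyankar absolute value while keeping the derivations monotone.

\para{7.1} We now use multiplicative notation. A \emph{valued field} is a field of characteristic zero with a real non-archimedean absolute value which is trivial on $\mathbb Q$. Residue fields are denoted by a tilde and residue classes by a bar. Let $M\subseteq N$ be valued fields. A derivation $\xi:M\to N$ is \emph{monotone} if $|\xi f|\leq|f|$ for all $f$, and \emph{bounded} if $|\xi f|\leq c|f|$ for a constant $c$. We often use the following remark. If the monomials in $f_1,\dots,f_e$ are orthogonal over $M$, if $\xi$ is monotone on $M$ and if $|\xi f_i|\leq|f_i|$, then $\xi$ is monotone on $M(f_1,\dots,f_e)$.

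The next lemma is standard in valued differential algebra; compare \cite{Sca}.

\begin{lemma}\label{Lext}
\
\begin{enumerate}
\item Let $M\subseteq M'\subseteq N$ be valued fields with $M'/M$ algebraic. A derivation $M'\to N$ which is monotone on $M$ is monotone.
\item Let $F$ be algebraically closed and spherically complete, and let $M\subseteq F$ be an algebraically closed subfield. Every monotone derivation $\theta:M\to F$ extends to a monotone derivation of $F$. If $\theta=0$ and $y\in F\setminus M$, then the value at $y$ may be any $\lambda\in F$ with $|\lambda|\leq\dist(y,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $M'/M$ is finite and, after completing, that $M$ is complete. In residue characteristic zero the extension is tame. So it is a tower of extensions $M(y)/M$ of two kinds. In the first, $|y|=1$ and $y$ is a root of a monic polynomial $P$ with integral coefficients and irreducible reduction, so that $|P'(y)|=1$. In the second, $y^p\in M$ for a prime $p$ and $|y|\notin|M^\times|$. In both cases, differentiating the equation gives $|\xi y|\leq|y|$, and the first powers of $y$ form an orthogonal basis.

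(2) Let $y\notin M$. The closed balls with centre $\theta a$ and radius $|y-a|$, $a\in M$, meet pairwise, because $|\theta a-\theta a'|\leq|a-a'|$. Let $\theta y$ be any common point. The group $M(y)^\times$ is generated by $M^\times$ and the elements $y-a$, so $\theta$ is monotone on $M(y)$. Now use (1) and Zorn's lemma.
\end{proof}

\para{7.2} Let $E$ and $F$ be valued extensions of an algebraically closed valued field $C$. The tensor seminorm of $h\in E\otimes_CF$ is the infimum of $\max|e_i||f_i|$ over all expressions $h=\sum e_i\otimes f_i$. It is multiplicative and extends the two absolute values \cite[Theorem 9]{BY}. By its definition, it dominates every non-archimedean absolute value on $E\otimes_CF$ which extends them.

\begin{lemma}\label{Ltensor}
Suppose that $F$ is algebraically closed, that $E/C$ is finitely generated, and that all $C$-derivations of $E$ are bounded. Then the tensor seminorm defines an absolute value on $E'=\Frac(E\otimes_CF)$, and all $F$-derivations of $E'$ are bounded.
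\end{lemma}

\begin{proof}
The derivations $\delta\otimes1$, $\delta\in\Der_CE$, are bounded, so they preserve the kernel of the seminorm. The ring $E\otimes_CF$ is a localization of $F[Z]$, where $Z$ is a smooth affine model of $E/C$. By Lemma \ref{Ltrans}, the kernel is zero. The last assertion holds because the $\delta\otimes1$ span $\Der_FE'$.
\end{proof}

\para{7.3} For the induction we must let the derivations act on the ground field. A \emph{system} $(C,E)$ consists of the following data.
\begin{enumerate}
\item An algebraically closed valued field $C$ with $|C^\times|=\mathbb R_{>0}$, and monotone derivations $\theta_1,\dots,\theta_p$ of $C$.
\item A finitely generated valued extension $E/C$, all of whose $C$-derivations are bounded.
\item Monotone derivations $\xi_1,\dots,\xi_m$ of $E$, and elements $c_{ij}\in E$ with $|c_{ij}|\leq1$ and $\xi_i|_C=\sum_jc_{ij}\theta_j$.
\end{enumerate}
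Its \emph{defect} is $\trdeg(E/C)-\trdeg(\widetilde E/\widetilde C)$. An absolute value $|\cdot|'$ on $E$ is \emph{admissible} if it agrees with $|\cdot|$ on $C$, the $\xi_i$ are monotone for it, and $|c_{ij}|'\leq1$.

\begin{prop}\label{Pgrow}
Let $(C,E)$ be a system of defect $e>0$ and let $S\subset E$ be finite. Then there is an admissible absolute value $|\cdot|'\neq|\cdot|$ on $E$ with $|h|'\geq|h|$ for all $h\in C[S]$.
\end{prop}

\begin{proof}
We use induction on $e$. Enlarge $S$ so that $E=C(S)$.

\medskip\noindent
\textbf{Claim 1.} We may assume that $\widetilde E=\widetilde C$.

Lift a transcendence basis of $\widetilde E/\widetilde C$ to $g_1,\dots,g_d\in E$. Extend the absolute value to an algebraic closure of $E$. Let $C_1$ be the algebraic closure of $C(g_1,\dots,g_d)$ in it, and put $E_1=EC_1$. Then $\widetilde{E_1}=\widetilde{C_1}$ and $\trdeg(E_1/C_1)=e$. Extend $\theta_j$ to $C_1$ by $\theta_jg_l=0$. On $C_1$ we have
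\[
\xi_i=\sum_jc_{ij}\theta_j+\sum_l(\xi_ig_l)\,\partial/\partial g_l .
\]
By (7.1) and Lemma \ref{Lext}(1), this makes $(C_1,E_1)$ a system. For condition (2), note that a bounded derivation is a scalar multiple of a monotone one.

Suppose that $|\cdot|'$ has the required properties for $(C_1,E_1)$ and $S$. Then $|h|'>|h|$ for some $h\in C_1[S]$. All conjugates of $h$ over $E$ lie in $C_1[S]$. Their product is therefore an element of $E$ on which $|\cdot|'$ and $|\cdot|$ differ. So the restriction of $|\cdot|'$ to $E$ has the required properties. This proves Claim 1.

\medskip
From now on $E/C$ is immediate, of transcendence degree $e$. Let $F$ be a spherically complete immediate extension of $C$. It is algebraically closed. Put $\kappa=\widetilde C=\widetilde E=\widetilde F$. Extend the $\theta_j$ to $F$ by Lemma \ref{Lext}(2). Give $\Lambda=E\otimes_CF$ and $E'=\Frac\Lambda$ the absolute value of Lemma \ref{Ltensor}. The formula
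\[
\xi_i(a\otimes f)=\xi_ia\otimes f+\sum_jc_{ij}a\otimes\theta_jf
\]
defines monotone derivations of $\Lambda$. Thus $(F,E')$ is a system.

Let $\GG=\{h\in\Lambda:|h|\leq1\}/\{h\in\Lambda:|h|<1\}$. It is a domain with fraction field $\widetilde{E'}$. Every monotone $C$-derivation $\eta$ of $F$ acts on $\Lambda$ as $1\otimes\eta$ and induces a $\kappa$-derivation $\overline\eta$ of $\GG$. Let $\mathfrak g$ be the $\kappa$-space of all these $\overline\eta$. The commutator $[\eta,\theta_j]$ is again a monotone $C$-derivation of $F$, and $\overline{c_{ij}}\in\kappa$. Hence
\begin{equation}\tag{$*$}
[\overline\eta,\overline{\xi_i}]=\sum_j\overline{c_{ij}}\;\overline{[\eta,\theta_j]}\in\mathfrak g .
\end{equation}

\medskip\noindent
\textbf{Claim 2.} $\mathfrak g\neq0$.

Choose $\delta\in\Der_CE$ and $y\in E$ with $\delta y\neq0$. Since $\delta$ is bounded, $r=\dist(y,C)$ is positive. It is not attained, because $E/C$ is immediate. The closed balls in $F$ with centre $a$ and radius $|y-a|$, $a\in C$, meet pairwise, so they have a common point $c$. Given $a$, choose $a'\in C$ closer to $y$. Then $|c-a'|<|y-a|=|a-a'|$, and so $|c-a|=|y-a|$. It follows that $\dist(c,C)=r$ and $|y\otimes1-1\otimes c|\leq r$.

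By Lemma \ref{Lext}(2), there is a monotone $C$-derivation $\eta$ of $F$ with $\eta c=\lambda$, where $\lambda\in C$ and $|\lambda|=r$. The element $h=(1\otimes c-y\otimes1)/\lambda$ satisfies $|h|\leq1$ and $\eta h=1$. So $\overline\eta\neq0$.

\medskip\noindent
\textbf{Claim 3.} Each element of $\GG$ is killed by all sufficiently long words in $\mathfrak g$.

For a finite-dimensional $C$-subspace $W\subset E$, let $\GG(W)$ be the set of classes of the elements $h\in W\otimes F$ with $|h|\leq1$. It is enough to show that $\overline\eta\,\GG(W)\subseteq\GG(W')$ for every $\eta$ and every hyperplane $W'\subset W$.

Write $h=a\otimes f+h'$ with $a\in W\setminus W'$ and $h'\in W'\otimes F$. We may assume $f\neq0$. Since $F$ is spherically complete, the non-archimedean Hahn--Banach theorem gives a $C$-linear map $\psi:E\to F$ of norm at most one with $\psi(W')=0$ and $|\psi(a)|=\dist(a,W')$. The induced map $\Lambda\to F$ has norm at most one, so $\dist(a,W')\,|f|\leq1$.

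As $F/C$ is immediate, there is $f_0\in C$ with $|f-f_0|<|f|$. Thus $|\eta f|<|f|$. Changing $a$ by an element of $W'$ does not change $f$, so we may assume that $|a|\,|\eta f|<1$. Then $\eta h$ has the same class as $\eta h'\in W'\otimes F$. This proves Claim 3.

\medskip
For $0\neq g\in\GG$, let $\deg g$ be the greatest length of a word in $\mathfrak g$ which does not kill $g$. Apply Lemma \ref{Lshuffle} with the trivial valuation, $\epsilon=-1$ and sufficiently large finite subsets of $\mathfrak g$. It shows that $\nu=-\deg$ is a valuation on $\GG$, and hence on $\widetilde{E'}$. It is trivial on $\kappa$, and it is non-trivial by Claim 2. By $(*)$, the $\overline{\xi_i}$ are monotone for $\nu$. By definition, $\nu\leq0$ on $\GG\setminus\{0\}$.

\medskip\noindent
\textbf{Claim 4.} There is a transcendence basis $\overline{f_1},\dots,\overline{f_d}$ of $\widetilde{E'}/\kappa$, with $d\geq1$, such that $\nu(\overline{f_1})<0$ and $\nu$ is trivial on $\kappa(\overline{f_2},\dots,\overline{f_d})$.

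Let $\kappa_0$ be the fraction field of the ring of $\mathfrak g$-invariants of $\GG$, and put $\GG'=\kappa_0\GG$. The graded ring $\gr\GG'$ for $\deg$ is a domain. The elements of $\mathfrak g$ act on it by derivations of degree $-1$, whose common kernel is $\kappa_0$. Write $u^*$ for the leading form of $u$.

Suppose that $P=\kappa_0[u_1,\dots,u_j]\subsetneq\GG'$ is $\mathfrak g$-stable and that $u_1^*,\dots,u_j^*$ are algebraically independent over $\kappa_0$. We start with $j=0$. Choose $u\in\GG'\setminus P$ of least degree. Then $\mathfrak gu\subseteq P$ and $u^*\notin\gr P$. We show that $u^*$ is transcendental over $\gr P$.

If not, let $N$ be the least degree of a non-zero polynomial relation for $u^*$ over $\gr P$. The coefficients of $(u^*)^N$ in relations of degree at most $N$ form a non-zero $\mathfrak g$-stable ideal of $\gr P$. Applying elements of $\mathfrak g$ repeatedly, we see that this ideal contains $1$. So there is a relation $(u^*)^N+p\,(u^*)^{N-1}+\dots=0$. Applying $\overline\eta\in\mathfrak g$ and using the minimality of $N$, we get $\overline\eta(Nu^*+p)=0$. Hence $Nu^*+p\in\kappa_0$ and $u^*\in\gr P$, a contradiction.

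So we may continue with $u_{j+1}=u$. The transcendence degree is finite, and we end with $\GG'=\kappa_0[u_1,\dots,u_s]$. Here $s\geq1$, and $\deg$ is the weighted degree with weights $d_i=\deg u_i>0$. Take $\overline{f_1}=u_1$. For the remaining elements take $u_i^{d_1}/u_1^{d_i}$, $i\geq2$, and a transcendence basis of $\kappa_0/\kappa$. This proves Claim 4.

\medskip\noindent
\textbf{Claim 5.} The system $(F,E')$ has an admissible absolute value $|\cdot|'\neq|\cdot|$ with $|h|'\geq|h|$ for $h\in F[S]$.

This system has defect $e-d<e$. If the defect is positive, we use the induction hypothesis. Suppose then that $d=e$. Lift the $\overline{f_l}$ to $f_l\in E'$. Inside a completed algebraic closure of $E'$, let $F'$ be the completed algebraic closure of $F(f_2,\dots,f_e)$. Then $E''=E'F'$ is the function field of a smooth projective curve over $F'$, and its absolute value is a point $z$ of type 2 on the associated Berkovich curve. Extend $\nu$ to the algebraic extension $\widetilde{E''}$ of $\widetilde{E'}$. It is trivial on $\widetilde{F'}$, so it is a place of the residue curve at $z$.

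We use the following facts on analytic curves over a complete algebraically closed field. They are the semistable decomposition, the description of units on annuli, and the Slope Formula in \cite{BPR}. The place $\nu$ determines a tangent direction at $z$. This direction is represented by the skeleton $(z_t)_{0<t<t_0}$ of an open annulus, with $z_t\to z$ as $t\to0$, and the parameter can be scaled so that the following hold.
\begin{itemize}
\item[(a)] If $h\in E''$ and $|h|=1$, then $\log|h|_{z_t}=-\nu(\overline h)\,t$ for small $t$.
\item[(b)] If $h\neq0$ has no pole on the annulus, then $\log|h|_{z_t}$ is convex in $t$.
\item[(c)] If $h$ is a unit on the annulus and $|h|_{z_t}$ is not constant, then the powers of $h$ are orthogonal over $F'$ for each $|\cdot|_{z_t}$.
\end{itemize}

Shrink the annulus so that $f_1$ is a unit on it and the elements of $S$ have no poles on it. A non-zero $h\in F[S]$ can be scaled by an element of $F$ so that $|h|=1$. Then $\overline h\in\GG$, so $\nu(\overline h)\leq0$. By (a) and (b), $|h|_{z_t}\geq|h|$ for \emph{all} $t\in(0,t_0)$.

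Now let $h$ be one of the finitely many elements $c_{ij}$ and $\xi_if_l/f_l$. Either $|h|<1$, or $|h|=1$ and $\nu(\overline h)\geq0$. Indeed, $\overline{c_{ij}}\in\kappa$ and the $\overline{\xi_i}$ are monotone for $\nu$. By (a) and continuity, we can fix a small $t$ with $|h|_{z_t}\leq1$ for all these $h$.

Let $|\cdot|'$ be the restriction of $|\cdot|_{z_t}$ to $E'$. Then $|f_1|'>1=|f_1|$. By (c), the monomials in $f_1,\dots,f_e$ are orthogonal over $F$ for $|\cdot|'$. The $\xi_i$ are monotone on $F$ because $|c_{ij}|'\leq1$. So they are monotone on $F(f_1,\dots,f_e)$ by (7.1), and on $E'$ by Lemma \ref{Lext}(1). This proves Claim 5.

\medskip
Finally, restrict $|\cdot|'$ to $E$. The restriction is admissible and dominates $|\cdot|$ on $C[S]$. If it were equal to $|\cdot|$, then (7.2) would give $|\cdot|'\leq|\cdot|$ on $\Lambda$. The two absolute values would agree on $F[S]$, and hence on $E'$. This contradicts Claim 5.
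\end{proof}

\noindent\textbf{Proof of Theorem \ref{TV}.} Let $|\cdot|$ be a non-trivial absolute value on $K$, trivial on $k$, for which the $\xi_i$ are monotone. Choose $R=k[h_1^{\pm1},\dots,h_r^{\pm1}]$ with fraction field $K$ and $|h_1|\neq1$. Consider all absolute values on $K$, trivial on $k$, which dominate $|\cdot|$ on $R$ and for which the $\xi_i$ are monotone. They all agree on the $h_i$, so they are non-trivial and pointwise bounded on $R$. Order them by their values on $R$. The pointwise limit of a chain belongs to the same set. By Zorn's lemma we may assume that $|\cdot|$ is maximal. Put $w=-\log|\cdot|$.

We claim that $w$ is an Abhyankar valuation, that is, the rational rank of $w$ and the transcendence degree of its residue field add up to $n$. Suppose not. Let $C=k((t^{\mathbb R}))$ be the field of Hahn series. All $k$-derivations of $K$ are bounded, since the $\xi_i$ span $\Der_kK$. By Lemma \ref{Ltensor}, the field $E=\Frac(K\otimes_kC)$ and the derivations $\xi_i\otimes1$ form a system, with $p=0$.

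Finite-dimensional $k$-subspaces of $K$ have orthogonal bases, and these remain orthogonal over $C$. So the residue ring of $K\otimes_kC$ is spanned by the classes of the elements $h\otimes t^{-w(h)}$. It is therefore a quotient of the graded ring $\gr_wK$, whose transcendence degree is less than $n$. Thus the system has positive defect. Proposition \ref{Pgrow} gives an admissible $|\cdot|'\neq|\cdot|$ on $E$ which dominates $|\cdot|$ on $R\otimes C$. As at the end of its proof, (7.2) shows that $|\cdot|'$ and $|\cdot|$ differ on $K$. This contradicts maximality, and the claim is proved.

An Abhyankar valuation in characteristic zero is monomial on a smooth model, with rationally independent weights (\cite{ELS}, \cite[Proposition 3.7]{JM}). That is, there is a scheme point $\zeta$ of a smooth model, with regular parameters $y_1,\dots,y_q$, such that $w$ is the monomial valuation $v_\alpha$ in these parameters, and the weights $\alpha_1,\dots,\alpha_q>0$ are linearly independent over $\mathbb Q$. Complete the parameters to \'etale coordinates $y_1,\dots,y_n$ near $\zeta$, and write
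\[
\xi_i=\sum_{j\leq q}\frac{\xi_iy_j}{y_j}\;y_j\partial_j+\sum_{j>q}(\xi_iy_j)\,\partial_j .
\]
The derivations $y_j\partial_j$ $(j\leq q)$ and $\partial_j$ $(j>q)$ preserve the local ring at $\zeta$ and its monomial ideals. So they are monotone for every monomial valuation $v_\beta$, $\beta\in\mathbb R_{>0}^q$.

Each non-zero coefficient $h$ in the displayed formula has $v_\alpha(h)\geq0$. By the independence of the weights, there is $\gamma\in\mathbb Z^q$ with $v_\beta(h)=\sum\beta_j\gamma_j$ for $\beta$ near $\alpha$, and either $\gamma=0$ or $v_\alpha(h)>0$. Hence $v_\beta(h)\geq0$ for $\beta$ near $\alpha$. Choose such a $\beta$ with rational coordinates. Then $v_\beta$ is divisorial, and all the $\xi_i$ are monotone for it. \qed

\begin{thebibliography}{99}

\bibitem{A} R. B. Andrist, \emph{Integrable generators of Lie algebras of vector fields on $\mathbb C^n$}, Forum Math. 31 (2019), 943--949.

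\bibitem{AA} R. B. Andrist and I. Arzhantsev, \emph{Infinite transitivity and polynomial vector fields}, arXiv:2605.20480.

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of nonarchimedean analytic curves}, Contemp. Math. 605 (2013), 93--121; arXiv:1404.0279.

\bibitem{BaPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BP} I. Beldiev and G. Pogudin, \emph{The Lie algebra of polynomial vector fields on the affine space with constant divergence is $1.5$-generated}, arXiv:2608.13798.

\bibitem{BY} I. Ben Yaacov, \emph{Tensor products of valued fields}, Bull. Lond. Math. Soc. 47 (2015), 42--46; arXiv:1302.1381.

\bibitem{BF} Y. Billig and V. Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016), 199--216.

\bibitem{Bo} E. Bouaziz, \emph{Symbols at infinity and Lie algebras of vector fields}, arXiv:2609.25973.

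\bibitem{BXZ} D. E. Bruschi, A. Xuereb and R. Zeier, \emph{Deciding finiteness of bosonic dynamics with tunable interactions}, arXiv:2401.00069.

\bibitem{BI} L. Buzaglo and C. Ingalls, \emph{Lie subalgebras of vector fields on curves}, arXiv:2606.21748.

\bibitem{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. 125 (2003), 409--440.

\bibitem{F} E. Formanek, \emph{Central polynomials for matrix rings}, J. Algebra 23 (1972), 129--132.

\bibitem{G} A. Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 29 (1966), 95--103.

\bibitem{JM} M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012), 2145--2209.

\bibitem{KR} A. A. Kagarmanov and Yu. P. Razmyslov, \emph{Central polynomials for adjoint representations of simple Lie algebras exist}, Fundam. Prikl. Mat. 5 (1999), 1015--1025.

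\bibitem{KK} S. Kaliman and F. Kutzschebauch, \emph{Criteria for the density property of complex manifolds}, Invent. Math. 172 (2008), 71--87.

\bibitem{LB} S. Lloyd and S. L. Braunstein, \emph{Quantum computation over continuous variables}, Phys. Rev. Lett. 82 (1999), 1784--1787.

\bibitem{R} Yu. P. Razmyslov, \emph{Identities of Algebras and their Representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{Sca} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic 65 (2000), 1758--1784.

\bibitem{Sc} P. Scheiblechner, \emph{Effective de Rham cohomology --- the general case}, Commun. Contemp. Math. 21 (2019).

\bibitem{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem{Pl} \emph{An algorithmic criterion for finite-dimensionality of Lie algebras of planar polynomial vector fields}, preprint, arXiv:2612.26469.

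\end{thebibliography}

\end{document}
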